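# Sharp Threshold Limits and Exceptional Points of Every Order in Random-Defect Phonon Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Increasing the loss of a single two-level defect can revive a phonon laser, an effect that has been associated with an exceptional point (EP). Here we treat any number of defects with arbitrary frequencies and couplings, without eliminating their dynamics. We prove that the revival occurs for every realization of the disorder. We also find the exact largest gain that defects with collective coupling $g$ and losses of at least $\gamma$ can keep from lasing. This limit decreases strictly with $\gamma$. For every $\gamma\le g$ it is attained only at an EP, whose order grows without bound as $\gamma\to0$. For $N$ equally damped defects the largest possible threshold is $g\sqrt{3N/(N+2)}$, reached at a turning point that coincides exactly with an EP of order $N+1$. Sharp limits are also derived for the first onset of lasing and for defects with fluctuating frequencies.

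## I. Introduction

Radiation pressure in coupled microresonators can amplify a mechanical mode until it lases [1]. The host material contains two-level-system (TLS) defects, which couple to strain and absorb phonons [2]. Lü, Özdemir, Kuang, Nori, and Jing [3] showed that making such a defect more lossy can restore the laser. For one adiabatically eliminated TLS, they found that the mechanical gain has a minimum as a function of the defect loss. They related this turning point to a nearby EP of a two-state model.

Related results concern mostly two modes. Coupled optical resonators show loss-induced revival and pump-induced termination of lasing [4,5], and their thresholds are known in closed form [6]. Phonon lasing has been observed near second-order EPs [7,8]. The cooling rate of a mode coupled to one damped partner peaks at such a point [9]. On the other hand, loss-induced lasing can occur without any EP [10]. These results do not say how far an unknown collection of defects can raise the threshold, or what part EPs then play.

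In this work, we answer both questions. Let $A$ be the net mechanical gain without defects. Our main result is the exact curve $A=E(\gamma)$ above which every defect ensemble lases. It obeys

$$E(\gamma)\le\sqrt{\gamma^2+3g^2}-\gamma ,$$

and we identify the unique ensemble that attains it. We also show that lasing always *first* starts by $A=\sqrt2\,g$. For $\gamma\le g$, no fluctuation of the defect frequencies can suppress it beyond $A=2g-\gamma$. Neither of these limits can be improved. Above threshold, we give an explicit loss beyond which the phonon number increases strictly.

Several of our tools come from other fields. The sum rules are of the Bode–Fano type [11], recently applied to multiresonator memories [12]. The limiting constant $\sqrt3$ at $\gamma\to0$ is equivalent to the classical stabilization condition $L/(R^2C)<3$ for an ideal tunnel diode [13]. Rank-one non-Hermitian terms are known to generate prescribed spectra and EPs of any order [14,15], and such EPs have been studied in star-coupled nanomechanical modes [16]. What is new here is the exact loss-dependent limit, the proof that EPs are its only optimizers for $\gamma\le g$, and the results for saturated, random, and fluctuating defects.

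## II. Model and Solutions

### A. Supermode picture

We consider the device of Ref. [3], in which transitions between two optical supermodes give the mechanical mode a gain $G_0$. As in the reduced model of that work, the optical linewidth is assumed large compared with the other rates, and the optical spring and static force are neglected. The light then enters only through

$$A(n)=G_0(n)-\gamma_m,\qquad n=|b|^2,$$

where $b$ is the phonon amplitude and $\gamma_m$ is its damping rate. We write $A=A(0)$ for the small-signal value. Where gain saturation matters, $A(n)$ is continuous and strictly decreasing, and it vanishes at the defect-free phonon number $n_0>0$.

Defect $j=1,\dots,N$ has coupling $g_j>0$, detuning $\delta_j$ from the mechanical frequency, and loss $\gamma_j\ge\gamma>0$. The collective coupling is defined by $g^2=\sum_jg_j^2$. Neglecting noise, the mean-field equations in the rotating frame are

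$$
\begin{aligned}
\dot b&=A(n)b-i\sum_jg_j\sigma_j,\\
\dot\sigma_j&=-(\gamma_j+i\delta_j)\sigma_j+ig_jz_jb,\\
\dot z_j&=-2\gamma_j(z_j+1)-2ig_j(\sigma_j^*b-b^*\sigma_j).
\end{aligned}\tag{1}
$$

Here $\sigma_j$ is the coherence of defect $j$ and $z_j\in[-1,1]$ is its inversion. No further approximation is made.

### B. Stationary and small-amplitude solutions

For a common loss $\gamma_j=\gamma$, let $b,\sigma_j\propto e^{-i\omega t}$ with constant $z_j$, and define

$$\Delta_j=\omega-\delta_j,\qquad D_j=\gamma^2+\Delta_j^2+2g_j^2n .$$

The defect equations give $z_j=-(\gamma^2+\Delta_j^2)/D_j$ and $\sigma_j=-ig_j(\gamma+i\Delta_j)b/D_j$. The stationary lasing states are therefore the solutions of

$$A(n)=L\equiv\gamma\sum_j\frac{g_j^2}{D_j},\qquad \omega=\sum_j\frac{g_j^2\Delta_j}{D_j}.\tag{2}$$

For $N=1$, with the frequency pulling $\omega$ ignored, $-L$ is the defect-induced gain of Ref. [3].

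For arbitrary $\gamma_j\ge\gamma$, linearization about $b=\sigma_j=0$, $z_j=-1$ gives $\dot\psi=M\psi$ for $\psi=(b,\sigma_1,\dots,\sigma_N)^T$, where

$$M=\begin{pmatrix}A&-i\mathbf g^T\\-i\mathbf g&-\mathrm{diag}(\gamma_j+i\delta_j)\end{pmatrix}.$$

For a mode proportional to $e^{st}$, put $w=s+\gamma$ and $\tau=A+\gamma$. Then

$$\det(s-M)=[F(w)-\tau]\prod_j(s+\gamma_j+i\delta_j),$$

$$F(w)=w+\sum_j\frac{g_j^2}{w+\gamma_j-\gamma+i\delta_j}.\tag{3}$$

In the half-plane $\mathrm{Re}\,w>0$ we have $\mathrm{Re}\,F>\mathrm{Re}\,w$, and the eigenvalues are the roots of $F=\tau$. A mode grows when $\mathrm{Re}\,w>\gamma$. In particular, all modes decay at $A=0$.

The eigenvector belonging to such a root is fixed by its component $b$. An $m$-fold root with $m\ge2$ is therefore an EP of order $m$. Defects with identical $(\delta_j,\gamma_j)$ enter $F$ as one defect, and we identify ensembles that differ only by such a splitting.

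A laser can switch off again as its gain rises [5], so we distinguish two thresholds:

$$A_{\rm on}=\inf\{A:\text{some mode grows}\},\qquad A_{\rm fin}=\sup\{A:\text{no mode grows}\}.$$

Lasing first starts at the *onset* $A_{\rm on}$. Above the *final threshold* $A_{\rm fin}\ge A_{\rm on}$, the nonlasing state is always unstable. If $G_0$ is proportional to the pump power, a threshold $A$ multiplies the defect-free threshold power by $1+A/\gamma_m$.

## III. Analytical Results and Discussions

### A. The full system: Phonon number

Take any ensemble with a common loss $\gamma$, and let $n(\gamma)$ be the largest phonon number solving Eq. (2), or zero if there is none. Since $L>0$, we have $n(\gamma)<n_0$. Write $W=\max_j|\delta_j|$ and $g_{\max}=\max_jg_j$.

**Result 1.** *For every ensemble, $n(\gamma)\to n_0$ both as $\gamma\to0$ and as $\gamma\to\infty$. Wherever it is positive, $n(\gamma)$ increases strictly once $\gamma>g$ and*

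$$\gamma^2>g^2+\frac{W^2}{(1-g^2/\gamma^2)^2}+2g_{\max}^2n_0 .\tag{4}$$

To obtain the limits, fix $0<n_1<n_0$. At $n=n_1$ and for any $\omega$,

$$L\le\min\{N\gamma/(2n_1),\;g^2/\gamma\}.$$

For small or large enough $\gamma$, the function $A(n)-L$ is thus positive at $n_1$ and negative at $n_0$. The function $\omega-\sum_jg_j^2\Delta_j/D_j$ has opposite signs at $\omega=\pm g^2/\gamma$. By the Poincaré–Miranda theorem, two continuous functions with these signs on the edges of a rectangle have a common zero in it. Hence $n(\gamma)>n_1$.

For the monotonicity, define

$$a=\sum_j\frac{g_j^2}{D_j},\qquad \mu_k=\sum_j\frac{g_j^2\Delta_j^k}{D_j^2}.$$

When $\gamma>g$, we have $a\le g^2/\gamma^2<1$. The right side of the frequency equation in Eq. (2) has $\omega$ derivative $a-2\mu_2<1$, so that equation has a unique smooth solution $\omega(n,\gamma)$. It obeys $|\omega|\le(g^2/\gamma^2)(|\omega|+W)$, which gives $|\Delta_j|\le W/(1-g^2/\gamma^2)$.

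At fixed $n$, differentiation yields $d\omega/d\gamma=-2\gamma\mu_1/(1-a+2\mu_2)$. Using $\mu_1^2\le\mu_0\mu_2$, we find

$$\frac{dL}{d\gamma}=a-2\gamma^2\mu_0+\frac{4\gamma^2\mu_1^2}{1-a+2\mu_2}\le a-\frac{2\gamma^2\mu_0(1-a)}{1-a+2\mu_2}.$$

For $n\le n_0$, Eq. (4) implies $2\gamma^2>D_j+g^2$ and $2\Delta_j^2<D_j-g^2$. Multiplying by $g_j^2/D_j^2$ and summing gives $2\gamma^2\mu_0>a+g^2\mu_0$ and $2\mu_2<a-g^2\mu_0$. Therefore

$$\frac{dL}{d\gamma}<a-\frac{(a+g^2\mu_0)(1-a)}{1-g^2\mu_0}=\frac{a^2-g^2\mu_0}{1-g^2\mu_0}\le0,$$

where the last step is the Cauchy–Schwarz inequality.

Condition (4) remains valid as $\gamma$ increases. Raising $\gamma$ thus makes $A(n)-L$ positive at the former solution, while it stays negative at $n_0$. A larger solution lies in between, which proves Result 1.

For one resonant defect, Eq. (4) reads $\gamma>g\sqrt{2n_0+1}$. This agrees with the turning point $g\sqrt{2n}$ of Ref. [3] when $n\approx n_0\gg1$.

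### B. Active Tavis–Cummings model: The threshold limit

We now turn to the matrix $M$, allowing unequal losses. For $A\ge0$, write

$$\tau/\gamma=m+\theta,\qquad m\in\{1,2,\dots\},\quad 0\le\theta<1,$$

and define the continuous function

$$\Psi(A,\gamma)=\frac{\tau^3-(m+\theta^3)\gamma^3}{3\tau}.\tag{5}$$

Put $t=m+\theta$ and $q=m+\theta^3\le t$. Between integer values of $t$,

$$\frac1\gamma\frac{\partial\Psi}{\partial A}=\frac{2t}{3}-\frac{\theta^2}{t}+\frac{q}{3t^2}>0,$$

$$\frac1\gamma\frac{\partial\Psi}{\partial\gamma}=\frac{2t}{3}-\frac{q(3t-1)}{3t^2}+\frac{(t-1)\theta^2}{t}\ge\frac{(2t-1)(t-1)}{3t}>0 .$$

Also, $\Psi(0,\gamma)=0$ and $\Psi\to\infty$ as $A\to\infty$. The equation

$$\Psi(E,\gamma)=g^2\tag{6}$$

therefore defines a unique $E(\gamma)>0$, which *decreases strictly with the defect loss*.

For $m=1$ we have $\Psi=A\gamma$, so $E=g^2/\gamma$ when $\gamma\ge g$. For $m=2$ we have $\Psi=2\gamma A^2/(A+\gamma)$. In general, $0<q\le t$ gives

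$$\sqrt3\,g-\gamma<E(\gamma)\le\sqrt{\gamma^2+3g^2}-\gamma ,\tag{7}$$

with equality exactly when $E/\gamma$ is an integer.

**Result 2 (main result).** *Consider all finite ensembles with collective coupling $g$ and losses $\gamma_j\ge\gamma$.*

*(i) If $A>E(\gamma)$, every ensemble has a growing mode.*

*(ii) If $A=E(\gamma)$, exactly one ensemble has none. For $\gamma\le g$, it has an EP of order $1+\lfloor E/\gamma\rfloor$ at $s=0$.*

*(iii) If $0<A<E(\gamma)$, some ensemble makes every mode decay.*

The proof rests on two sum rules. Introduce the reflection coefficient

$$r(w)=\frac{F(w)-\tau}{F(w)+\tau}.$$

It is rational, satisfies $|r|\le1$ for $\mathrm{Re}\,w\ge0$, and tends to $1$ at infinity. Let $w_k=x_k+iy_k$ be its zeros with $x_k>0$, counted with multiplicity, and put $\ell(y)=-\ln|r(iy)|\ge0$. For real $w>0$, the Poisson–Jensen formula states

$$\ln|r(w)|=\sum_k\ln\left|\frac{w-w_k}{w+w_k^*}\right|-\frac1\pi\int\frac{w\,\ell(y)}{w^2+y^2}\,dy .\tag{8}$$

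On the imaginary axis, $1-|r|^2=4\tau\,\mathrm{Re}\,F/|F+\tau|^2=O(y^{-4})$. Thus $\int y^2\ell\,dy$ is finite, and dominated convergence allows us to expand Eq. (8) through order $w^{-3}$.

Since $F=w+g^2/w+O(w^{-2})$, the left side is

$$-\frac{2\tau}{w}+\frac{2\tau g^2-\frac23\tau^3}{w^3}+O(w^{-4}).$$

To the same order, the $k$th term of the sum is $-2x_k/w-\frac23(x_k^3-3x_ky_k^2)/w^3$. Comparing coefficients gives

$$\tau=\sum_kx_k+\frac1{2\pi}\int\ell\,dy,\tag{9}$$

$$3\tau g^2=\tau^3-\sum_kx_k^3+3\sum_kx_ky_k^2+\frac3{2\pi}\int y^2\ell\,dy.\tag{10}$$

Suppose that no mode grows. Then $x_k\le\gamma$, and Eq. (9) gives $\sum_kx_k\le\tau$. Moving two values in $(0,\gamma)$ apart at fixed sum strictly increases the sum of their cubes. Hence

$$\sum_kx_k^3\le(m+\theta^3)\gamma^3 .$$

Equality requires $m$ values equal to $\gamma$ and, if $\theta>0$, one further value $\theta\gamma$. Equation (10) now gives $g^2\ge\Psi(A,\gamma)$, which proves (i).

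Equality also forces $\ell=0$ and $y_k=0$. These conditions fix $r$, and hence the ensemble:

$$r(w)=\left(\frac{w-\gamma}{w+\gamma}\right)^{m}\frac{w-\theta\gamma}{w+\theta\gamma}.\tag{11}$$

It remains to realize such functions with defects, an inverse problem of the kind solved in Ref. [14]. Choose $p\ge2$ points $w_k$ with $x_k>0$, $\sum_kx_k=\tau$, and $\sum_kx_ky_k=0$. Set

$$r=\prod_k\frac{w-w_k}{w+w_k^*},\qquad F=\tau\,\frac{1+r}{1-r}.$$

This $F$ has degree $p$, has positive real part in the right half-plane, and is imaginary on the imaginary axis. Its poles are therefore simple and imaginary, with positive residues. The two constraints give $\ln r=-2\tau/w+O(w^{-3})$, so $F=w+O(1/w)$. Thus $F$ has the form (3), with $p-1$ defects of loss $\gamma$. The complete spectrum is $s_k=w_k-\gamma$, and $g^2$ follows from Eq. (10) with $\ell=0$.

Applied to Eq. (11), this construction proves (ii). For (iii), choose $m+1$ values $x_k\in(0,\gamma)$ with sum $\tau$, close enough to the extremal values that $\tau^3-\sum_kx_k^3<3\tau g^2$. Then scale a nonzero vector $(y_k)$ with $\sum_kx_ky_k=0$ until Eq. (10) gives the prescribed $g$. All modes of this ensemble decay, which completes the proof.

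As an illustration, take $g=1$ MHz and $\gamma=0.1$ MHz, within the range discussed in Ref. [3]. The unsaturated adiabatic formula for resonant defects predicts an added loss $g^2/\gamma=10$ MHz. Equation (7) shows that no ensemble can raise the threshold gain by more than $1.64$ MHz.

Result 2 also gives information above threshold. For equal couplings and a common loss, put $\Gamma(n)=(\gamma^2+2g^2n/N)^{1/2}$. Equation (2) says that $M$, taken with loss $\Gamma(n)$ and gain $A(n)\Gamma(n)/\gamma$, has an imaginary eigenvalue. At $n=n_0$ all its modes decay. Continuity of the eigenvalues in $n$ then gives

$$A(n_1)>\frac{\gamma}{\Gamma(n_1)}\,E\big(\Gamma(n_1)\big)\quad\Longrightarrow\quad n(\gamma)>n_1,$$

whatever the detunings.

### C. Turning points and exceptional points

**Result 3.** *For $N$ defects with any common loss,*

$$A_{\rm fin}\le g\sqrt{\frac{3N}{N+2}} .\tag{12}$$

*Equality holds exactly when $\gamma=\gamma_{\rm EP}\equiv g\sqrt{3/[N(N+2)]}$ and, up to relabeling,*

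$$\delta_j=\gamma_{\rm EP}\cot\frac{\pi j}{N+1},\qquad g_j=\gamma_{\rm EP}\csc\frac{\pi j}{N+1}.\tag{13}$$

*At this threshold all $N+1$ modes coalesce.*

Indeed, if no mode grows, then $\mathrm{Re}\,\mathrm{tr}\,M=A-N\gamma\le0$. Together with Eq. (7), this gives

$$A^2(1+2/N)\le A(A+2\gamma)\le3g^2 .$$

Equality requires $A=N\gamma$ and Eq. (11) with $m=N+1$, $\theta=0$. The poles $w=-i\delta_j$ of $F$ solve $r=1$, which gives the detunings. Their residues are $g_j^2=-2\tau/r'=\gamma^2+\delta_j^2$, which gives the couplings.

Now fix the defects (13) and vary their loss. By Result 3, $A_{\rm fin}(\gamma)$ has its strict global maximum at $\gamma_{\rm EP}$. *The turning point and the EP coincide exactly.* For $N=1$ this is the familiar dimer point $A=\gamma=g$. For $N=2$ it is a third-order EP at $A=\sqrt{3/2}\,g$.

The revival beyond this point has a closed form. With $m=N+1$, the eigenvalues satisfy

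$$\zeta^m=\frac{\tau-m\gamma_{\rm EP}}{\tau+m\gamma_{\rm EP}},\qquad \zeta=\frac{w-\gamma_{\rm EP}}{w+\gamma_{\rm EP}},\qquad \mathrm{Re}\,w=\gamma_{\rm EP}\frac{1-|\zeta|^2}{|1-\zeta|^2}.$$

For $\tau>m\gamma_{\rm EP}$, the positive root $\zeta$ gives the largest $\mathrm{Re}\,w$, and this increases with $\tau$. Thus, for $\gamma>\gamma_{\rm EP}$,

$$
\begin{aligned}
A_{\rm fin}&=m\gamma_{\rm EP}\coth\!\Big(m\,\mathrm{artanh}\frac{\gamma_{\rm EP}}{\gamma}\Big)-\gamma\\
&=m\gamma_{\rm EP}-\gamma+O\big[(\gamma-\gamma_{\rm EP})^{m}\big].
\end{aligned}\tag{14}
$$

The initial slope $-1$ is a signature of the EP. To see this, take any ensemble with a common loss, so that $F$ does not depend on $\gamma$. Consider a threshold at which a simple root becomes unstable, with $d(\mathrm{Re}\,w)/d\tau=\mathrm{Re}(1/F')>0$. Along this threshold, $\mathrm{Re}\,w=\gamma$ implies

$$1+\frac{dA}{d\gamma}=\frac1{\mathrm{Re}(1/F')}\ge|F'| .$$

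The eigenvector $v$ has components $1$ and $-ig_j/(w+i\delta_j)$, so $v^Tv=F'$ and $v^\dagger v=\tau/\gamma$. Since $M$ is symmetric, the Petermann factor [17] is $K=(v^\dagger v/|v^Tv|)^2$. We obtain

$$\frac{dA}{d\gamma}\ge-1+\frac{1+A/\gamma}{\sqrt K}.\tag{15}$$

One unit of added loss therefore lowers the threshold gain by at most one unit. Approaching this rate requires $F'\to0$, the EP condition.

A turning point alone is weaker evidence, in agreement with Ref. [10]. One defect with $\delta_1\ne0$ has no EP, because the discriminant $(\tau+i\delta_1)^2-4g^2$ never vanishes for $\tau>0$. Its threshold is nevertheless nonmonotonic, being positive and at most $\min(\gamma,g^2/\gamma)$.

### D. Onset of lasing

The onset can lie well below the final threshold. For the defects (13) at $\gamma=\gamma_{\rm EP}$ and $\tau<m\gamma$, the root $\zeta=|\zeta|e^{i\pi/m}$ grows whenever $0<|\zeta|<\cos(\pi/m)$. For $N=2$ this gives $A_{\rm on}=4\gamma/3$, whereas $A_{\rm fin}=2\gamma$. The onset has its own limit.

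**Result 4.** *Every ensemble has $A_{\rm on}\le\min\{\sqrt2\,g,\,E(\gamma)\}$. The constant $\sqrt2$ is optimal. The value $E(\gamma)$ is attained whenever $\gamma\ge\frac12(1+\sqrt2)^{1/2}g\approx0.777g$.*

We use the slit map familiar from half-plane capacity [18]. Let $0<A<A_{\rm on}$ and $Z(s)=F(s+\gamma)-\gamma$. For $\mathrm{Re}\,s>0$, the function $Z$ has positive real part and omits the segment $(0,A]$. Hence $\varphi=\sqrt{Z^2-A^2}$ is analytic there and has positive real part. For large real $s$,

$$\varphi(s)=s+\frac{g^2-A^2/2}{s}+O(s^{-2}).$$

Julia's lemma states that an analytic self-map of the right half-plane with $\varphi(s)/s\to1$ as $s\to+\infty$ satisfies $\mathrm{Re}\,\varphi\ge\mathrm{Re}\,s$. Thus $A^2\le2g^2$. The bound by $E$ follows from Result 2.

Random defects approach the constant $\sqrt2$. Take $g_j^2=g^2/N$ and $\gamma_j=\gamma$, and draw the detunings independently from the semicircle density $\sqrt{2g^2-\delta^2}/(\pi g^2)$. By the law of large numbers, almost surely

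$$F(w)\to\sqrt{w^2+2g^2}\qquad(N\to\infty),$$

locally uniformly in $\mathrm{Re}\,w>0$. The limiting equation $F=\tau$ has at most one root there, $w=\sqrt{\tau^2-2g^2}$. At any $N$, roots with $\mathrm{Re}\,w\ge\gamma$ obey $|w-\tau|\le g^2/\gamma$, so they stay in a compact set for bounded $\tau$. Uniform convergence excludes them below the limiting threshold, and Hurwitz's theorem supplies one above it. Therefore, almost surely,

$$A_{\rm on}\to\sqrt{\gamma^2+2g^2}-\gamma .\tag{16}$$

This tends to $\sqrt2\,g$ as $\gamma\to0$. In this dense limit, added loss lowers the threshold at *every* loss rate.

For the last claim, a single resonant defect attains $A_{\rm on}=g^2/\gamma$ when $\gamma\ge g$. The remaining range corresponds to Eq. (11) with $m=2$ and $\theta\le\sqrt2-1$. On the line $w=\gamma(1+iy)$, $y>0$,

$$\arg r=\pi-2\arctan\frac y2+\arctan\frac{2\theta y}{1-\theta^2+y^2}.$$

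Since $2\theta\le1-\theta^2$, the last term is at most $\arctan y\le2\arctan(y/2)$. Hence $0<\arg r\le\pi$, with the opposite sign for $y<0$. The phase is a bounded harmonic function in $\mathrm{Re}\,w>\gamma$, so the maximum principle gives $|\arg r|<\pi$ there. A growing mode at a gain below $E$ would require $0<F<E+\gamma$, that is, $r<0$. Thus $A_{\rm on}=E$ for this ensemble.

### E. Fluctuating defects

TLS frequencies can drift and jump. We therefore return to the nonlinear equations (1) and allow arbitrary piecewise continuous $\delta_j(t)$. Define

$$E_{\rm dyn}(\gamma)=\begin{cases}2g-\gamma,&\gamma\le g,\\ g^2/\gamma,&\gamma\ge g.\end{cases}$$

**Result 5.** *If $A(n_1)>E_{\rm dyn}$, any seed $0<|b(0)|^2<n_1$ with $\sigma_j(0)=0$ grows at least exponentially until $n$ reaches $n_1$. If $0<A<E_{\rm dyn}$, some ensemble and some choice of $\delta_j(t)$ make the nonlasing state linearly stable.*

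Put $A_1=A(n_1)$ and $S=(\sum_j|\sigma_j|^2)^{1/2}$. While $n\le n_1$, Eq. (1) and $|z_j|\le1$ give, for almost all times,

$$\frac{d|b|}{dt}\ge A_1|b|-gS,\qquad \frac{dS}{dt}\le-\gamma S+g|b| .$$

For $A_1>E_{\rm dyn}$, the equation $(\lambda-A_1)(\lambda+\gamma)+g^2=0$ has a positive root $\lambda$. The quantity $V=|b|-gS/(\lambda+\gamma)$ then obeys $\dot V\ge\lambda V$. Hence $|b(t)|\ge|b(0)|e^{\lambda t}$.

For the converse, a static resonant defect suffices when $\gamma\ge g$. For $\gamma<g$ we use phase gradients, as in spin-ensemble registers [19]. Take $N$ identical resonant defects of loss $\gamma$. Of the Fourier modes $c_l=N^{-1/2}\sum_je^{2\pi ijl/N}\sigma_j$, only $c_0$ couples to $b$. Starting from $(b,c_0)=(1,0)$, the linear equations give

$$b(t)=e^{(A-\gamma)t/2}\Big(\cos\Omega t+\frac{\tau}{2\Omega}\sin\Omega t\Big),\qquad\Omega^2=g^2-\frac{\tau^2}4>0 .$$

Let $T$ be the first zero of $b$, and let $U$ be the propagator of $(b,c_0)$ over this time. Then $U_{11}=0$, and neither $T$ nor $U$ depends on $N$.

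After each interval $T$, apply the phase kicks $\sigma_j\to e^{-2\pi ij/N}\sigma_j$. These shift the modes $c_l$ cyclically, so an excitation leaving $c_0$ decays for $N-1$ intervals before returning. The Floquet multipliers $\nu$ thus satisfy

$$\nu^{N+1}=e^{-(N-1)\gamma T}\,(U_{12}U_{21}+U_{22}\nu).$$

For large $N$, all of them have $|\nu|<1$. By continuity, this remains true when the kicks are replaced by sufficiently short detuning pulses. This proves Result 5.

## IV. Conclusion

We have shown that the loss-induced revival of a phonon laser extends from one defect to arbitrary defect ensembles. The collective coupling and the smallest defect loss determine exactly how much gain guarantees lasing. That gain falls strictly as the loss rises. For $\gamma\le g$ the worst case is always an EP, and for $N$ equally damped defects the highest possible threshold is an EP of order $N+1$. Over all ensembles and losses, the sharp limits are $\sqrt2\,g$ for the onset, $\sqrt3\,g$ for the final threshold, and $2g$ for fluctuating defects.

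These statements hold for the mean-field model (1) with broadband optical gain. Result 1 concerns stationary solutions and does not establish their dynamical stability. At a fixed loss below about $0.777g$, the largest possible onset is bracketed by Eq. (16) and Result 4, but is not determined exactly. Quantum noise and a finite optical bandwidth remain to be included.

## References

[1] I. S. Grudinin, H. Lee, O. Painter, and K. J. Vahala, Phys. Rev. Lett. **104**, 083901 (2010).

[2] T. Ramos, V. Sudhir, K. Stannigel, P. Zoller, and T. J. Kippenberg, Phys. Rev. Lett. **110**, 193602 (2013).

[3] H. Lü, S. K. Özdemir, L.-M. Kuang, F. Nori, and H. Jing, Phys. Rev. Applied **8**, 044020 (2017); arXiv:1701.08000.

[4] B. Peng *et al.*, Science **346**, 328 (2014).

[5] M. Liertzer *et al.*, Phys. Rev. Lett. **108**, 173901 (2012).

[6] M. Benzaouia, A. D. Stone, and S. G. Johnson, "Nonlinear exceptional-point lasing with ab-initio Maxwell–Bloch theory," arXiv:2206.12969.

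[7] J. Zhang *et al.*, Nat. Photonics **12**, 479 (2018).

[8] W. El-Sayed *et al.*, "Exceptional points in diamond optomechanics," arXiv:2605.27536.

[9] D. Wang, L. Qi, and K. R. Brown, "Sympathetic cooling at an exceptional point," arXiv:2612.15413.

[10] S. Longhi and G. Della Valle, "Loss-induced lasing: new findings in laser theory?," arXiv:1505.03028.

[11] R. M. Fano, J. Franklin Inst. **249**, 57 and 139 (1950).

[12] M. V. Churilov, "Sharp passive broadband limits for multiresonator quantum memories," arXiv:2607.10704.

[13] L. I. Smilen and D. C. Youla, "Stability criteria for tunnel diodes," Proc. IRE **49**, 1206 (1961).

[14] Yu. Arlinskii and E. Tsekanovskii, "Non-self-adjoint Jacobi matrices with rank one imaginary part," arXiv:math/0602033.

[15] J. Wiersig, "Rank-one loss maximizes the spectral response strength of passive full-order exceptional points," arXiv:2610.31268.

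[16] "Arbitrary-order exceptional points in a nanomechanical cavity," arXiv:2512.11679.

[17] K. Petermann, IEEE J. Quantum Electron. **15**, 566 (1979).

[18] G. F. Lawler, *Conformally Invariant Processes in the Plane* (American Mathematical Society, Providence, 2005).

[19] J. H. Wesenberg *et al.*, Phys. Rev. Lett. **103**, 070502 (2009).
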